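\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\girth}{girth}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\parskip\medskipamount

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Embeddable box spaces of special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every virtually special group has a box space which coarsely embeds into Hilbert space, and that the existence of such a box space is preserved by graph products. We also extend Khukhro's theorem on the derived $m$-series of a free group in two ways: the series can be replaced by any series of fully invariant subgroups, or the free group can be replaced by a closed orientable surface group. In the other direction, using the recent construction of a non-hyperlinear group, we find a finitely generated subgroup of $\mathbb{F}_2\times\mathbb{F}_2$ none of whose box spaces embeds.
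\end{abstract}

\section*{Introduction}

Coarse embeddings compare metric spaces on a large scale, without asking for linear control of distances.

\begin{definition}
A map $f:X\to Y$ of metric spaces is a \emph{coarse embedding} if
$$\rho_-(d(x,x'))\leq d(f(x),f(x'))\leq\rho_+(d(x,x'))\qquad(x,x'\in X)$$
for some non-decreasing functions $\rho_\pm$ tending to infinity. We call $X$ \emph{embeddable} if it has a coarse embedding into Hilbert space.
\end{definition}

Yu proved the coarse Baum--Connes conjecture for embeddable spaces of bounded geometry, and introduced property A as a sufficient condition for embeddability \cite{Yu}. The first bounded geometry spaces to separate the two notions were built from finite quotients of a group.

\begin{definition}
A \emph{filtration} of a finitely generated group $G$ is a nested sequence $\{N_n\}$ of finite index normal subgroups with trivial intersection. It is \emph{cofinal} if every finite index subgroup contains some $N_n$. Its \emph{box space} is the coarse disjoint union of the Cayley graphs of the groups $G/N_n$, taken with respect to a fixed finite generating set of $G$. We call the filtration \emph{embeddable} if its box space is.
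\end{definition}

A box space of $G$ has property A exactly when $G$ is amenable, and if it is embeddable then $G$ has the Haagerup property \cite{Roe}. The Haagerup property is not sufficient, as some groups which have it admit only expanders as box spaces (see \cite{CDK}). Moreover, embeddability depends on the filtration. A free group has box spaces which are expanders, and others which fail to embed although they contain no expanders \cite{DK}.

The basic positive result concerns the \emph{derived $m$-series}, given by $G_1=G$ and $G_{n+1}=[G_n,G_n]G_n^m$. It is due to Arzhantseva, Guentner and \v{S}pakula for $m=2$, and to Khukhro in general.

\begin{thm}[\cite{AGS}, \cite{Kh2}]
For $m\geq2$, the derived $m$-series of a finitely generated free group is embeddable.
\end{thm}

The same method embeds the $\Z_2$-homology covers of an arbitrary box space of a free group \cite{QSWZ}. Embeddable box spaces have also been found for certain semidirect products with amenable quotient \cite{Kh1}, for wreath products with abelian lamps \cite{CDK}, and for free products of two residually finite amenable groups \cite{Bou}. To our knowledge, their existence has remained open for closed surface groups and for general right-angled Artin groups.

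We call a group \emph{virtually special} if it has a finite index subgroup which is the fundamental group of a compact special cube complex, in the sense of Haglund and Wise \cite{HW}. A subgroup is \emph{separable} if it is an intersection of finite index subgroups. Our main result is the following.

\begin{Main}\label{A}
Every virtually special group has an embeddable cofinal filtration. Every finitely generated separable subgroup of such a group has an embeddable box space.
\end{Main}

This covers right-angled Artin and Coxeter groups, surface groups, closed hyperbolic $3$-manifold groups, all hyperbolic groups acting geometrically on CAT(0) cube complexes, limit groups, and one-relator groups with torsion \cite{HW,Ago,Wis}. Whenever the group is non-amenable, we obtain an embeddable space of bounded geometry without property A.

Theorem \ref{A} comes from a stability result. Its special case of free products answers a question of Boucher \cite{Bou}.

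\begin{Main}\label{B}
A graph product of finitely many finitely generated groups, each with an embeddable filtration, has an embeddable filtration. If the given filtrations are cofinal, the new one is cofinal too.
\end{Main}

For free groups and surface groups we can treat prescribed series. Recall that a subgroup is \emph{fully invariant} if every endomorphism maps it into itself.

\begin{Main}\label{C}
The following are embeddable filtrations.
\begin{enumerate}
\item[(1)] Any series $F=N_1>N_2>\cdots$ of a finitely generated free group in which each $N_{n+1}$ is a proper fully invariant subgroup of finite index in $N_n$.
\item[(2)] The derived $m$-series of the fundamental group of a closed orientable surface of genus at least $2$, for any $m\geq2$.
\end{enumerate}
\end{Main}

Part (1) contains the theorem of \cite{AGS} and \cite{Kh2}. It also allows the rule defining the series to change at each step, and the factors $N_n/N_{n+1}$ to be non-abelian or even non-solvable.

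One would like to remove the word ``separable'' from Theorem \ref{A}. There is an obstruction to doing so.

\begin{Main}\label{D}
There is a finitely generated subgroup $P\leq\mathbb{F}_2\times\mathbb{F}_2$ such that, if $P$ has an embeddable box space, then every countable group is hyperlinear.
\end{Main}

A recent preprint of Alekseev, Liu and Thom establishes the existence of a non-hyperlinear group \cite{ALT}. It follows that $P$ has no embeddable box space. This is our only use of \cite{ALT}.

In particular, having an embeddable box space does not pass to finitely generated subgroups. The contrary is asserted in Proposition 6 of the arXiv version of \cite{Bou}. The argument there identifies the quotient metric on $H/(H\cap N)$ with the metric restricted from $G/N$, and the two can be very different when $H$ is not separable.

We do not know whether the derived $m$-series of every right-angled Artin group is embeddable, nor whether ``fully invariant'' can be weakened to ``characteristic'' in Theorem \ref{C}.

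\section*{Outline}

We work with random partitions which rarely separate neighbours and usually separate distant points. As in \cite{AGS}, we cut a cover along all the lifts of an edge of the base. In place of the homological coordinates of \cite{AGS} and \cite{Kh2}, we use the endomorphisms of a free group which kill a basis element. This is a standard device for relatively free groups; compare the retractable groups of \cite{ABO}. It gives Theorem \ref{C}(1), and it also separates points from \emph{subgraphs}.

The latter property makes an induction possible. Adding a vertex to a graph product $G'$ produces a semidirect product $(\ast_{G'/L}B)\rtimes G'$, where $B$ is the new vertex group and $L$ is generated by its neighbours. We approximate the free product by finite groups which cover a finite power of a quotient of $B$, as Boucher does for two factors \cite{Bou}. We then combine partitions of the two factors of the semidirect product by adapting the lifting of walls to wreath products in \cite{CSV}, which was applied to box spaces in \cite{CDK}. This step needs to separate points from cosets of $L$. We therefore carry the cosets of all the standard subgroups through the induction.

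For surfaces we cut along a sparse random family of dual curves. These are built from a spanning tree with a sparse core, in the spirit of the treeability of surface groups \cite{CGMT}. The final two sections deduce the statements about box spaces.

\section*{Covers and partitions}

Graphs may have loops and multiple edges, and $d$ denotes the path metric on vertices. A finite group with a generating set is identified with its Cayley graph, whose edges are given by right multiplication. The class of $x$ under an equivalence relation is written $[x]$.

\begin{definition}
Let $X$ be a finite connected graph, and let $\mathcal{C}$ be a family of non-empty sets of vertices which includes the singletons. An \emph{$(\eps,R)$-partition of $X$ relative to $\mathcal{C}$} is a random equivalence relation $\sim$ on the vertices such that
\begin{enumerate}
\item[(P1)] $\Pr(x\not\sim y)\leq\eps$ whenever $x$ and $y$ are adjacent;
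\item[(P2)] if $C\in\mathcal{C}$ and $\Pr([x]\cap C\neq\emptyset)>\eps$, then $d(x,C)\leq R$.
\end{enumerate}
When $\mathcal{C}$ is not mentioned, it consists of the singletons. We always take $0<\eps<1$.
\end{definition}

The next lemma is a variant of the criterion of Dadarlat and Guentner \cite{DG}. We use the standard fact that a coarse disjoint union of finite spaces is embeddable if and only if its pieces map into Hilbert space with common functions $\rho_\pm$.

\begin{Lemma}\label{crit}
A coarse disjoint union of finite connected graphs $X_n$ is embeddable if and only if for every $\eps$ there is an $R$ such that all but finitely many $X_n$ have an $(\eps,R)$-partition.
\end{Lemma}

\begin{proof}
Suppose that maps $f_n$ with common functions $\rho_\pm$ are given. We may assume $\rho_+(1)>0$, and we put $\lambda=\eps/\rho_+(1)$. Let $\gamma$ be a standard Gaussian vector in the real span of $f_n(X_n)$, and let $u\in[0,1]$ be uniform and independent of $\gamma$. Partition $X_n$ by the value of $\lfloor\lambda\langle\gamma,f_n(x)\rangle+u\rfloor$. With $t=\|f_n(x)-f_n(y)\|$, we have $\Pr(x\not\sim y)\leq\lambda t$ and $\Pr(x\sim y)\leq1/(\lambda t)$. These give (P1) and (P2).

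Conversely, take $(2^{-k},R_k)$-partitions $\sim_k$ for $k\geq1$. By enlarging $R_k$ and using a single class on the exceptional graphs, we may assume that they exist for all $n$. The function $\Pr(x\not\sim_k y)=\frac12\mathbb{E}\|\delta_{[x]}-\delta_{[y]}\|^2$ is the square of a Hilbert space distance. It is at most $2^{-k}d(x,y)$, and it is at least $1/2$ when $d(x,y)>R_k$. The sum over $k$ is therefore the square of a Hilbert space distance which is at most $d(x,y)$ and tends to infinity with $d(x,y)$, uniformly in $n$.
\end{proof}

\begin{definition}
Let $Y$ be a finite connected graph. A \emph{verbal cover} $\pi:\wt Y\to Y$ is the cover corresponding to a fully invariant subgroup $K$ of finite index in $\pi_1(Y)$. We require $K$ to be proper unless $\pi_1(Y)$ is trivial.
\end{definition}

Suppose that an element of $K$ has exponent sum $k$ in some basis element. Sending that basis element to $g$ and the others to $1$ shows that $g^k\in K$ for every $g\in\pi_1(Y)$. So these exponent sums generate a proper ideal of $\Z$, and there is a prime $p$ with the following property:
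\begin{equation}\label{star}
\text{every closed path in $\wt Y$ projects to the zero $1$-chain modulo $p$.}\tag{$*$}
\end{equation}

In the next two statements $\wt Y\to Y$ is a verbal cover, $Z\subseteq Y$ is a connected subgraph (possibly one vertex), and $\wt Z$ is a component of $\pi^{-1}(Z)$. We write $Y/Z$ for the graph obtained by collapsing $Z$ to a vertex. A forest has infinite girth.

\begin{Lemma}\label{double}
If $Y$ and $Y/Z$ have girth at least $\ell$, then $\wt Y$ and $\wt Y/\wt Z$ have girth at least $2\ell$.
\end{Lemma}

\begin{proof}
A cycle of $\wt Y$ projects to a closed path without backtracking. This path uses at least $\ell$ distinct edges, and by \eqref{star} it traverses each of them at least twice.

A cycle of $\wt Y/\wt Z$ which does not come from a cycle of $\wt Y$ is an arc $\beta$ with both ends in $\wt Z$ and no edges in $\wt Z$. Its first edge does not lie over $Z$, because $\wt Z$ is a whole component of $\pi^{-1}(Z)$. Up to its first return to $Z$, the path $\pi(\beta)$ is thus a non-trivial closed path in $Y/Z$ without backtracking. So it uses at least $\ell$ distinct edges outside $Z$. Closing up $\beta$ inside $\wt Z$ and applying \eqref{star}, we see that $\pi(\beta)$ traverses each of these at least twice.
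\end{proof}

Fix a vertex $x$ of $\wt Y$. Call an edge of $Y$ outside $Z$ \emph{essential} if every path from $x$ to $\wt Z$ uses one of its lifts.

\begin{Prop}\label{ess}
Suppose that fewer than $\girth(Y/Z)$ edges are essential. Then there is a simple path $\alpha$ from $\pi(x)$ to $Z$, meeting $Z$ only at its last vertex, such that
\begin{enumerate}
\item[(i)] the lift of $\alpha$ starting at $x$ ends in $\wt Z$;
\item[(ii)] for every path $\beta$ from $x$ to $\wt Z$, the chains $\pi(\beta)$ and $\alpha$ agree modulo $p$ on all edges outside $Z$.
\end{enumerate}
In particular, every edge of $\alpha$ is essential.
\end{Prop}

\begin{proof}
The essential edges form a forest in $Y/Z$. So some spanning tree $T$ of $Y$ contains them all, together with a spanning tree of $Z$. Let $\alpha$ be the shortest path in $T$ from $\pi(x)$ to $Z$, and let $z$ be its last vertex. The edges outside $T$ give a basis of $\pi_1(Y,z)$, and those lying in $Z$ generate $H=\pi_1(Z,z)$.

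Let $C\subseteq\pi_1(Y,z)$ be the set of classes of loops $\alpha^{-1}\pi(\beta)$, where $\beta$ runs from $x$ to a lift of $z$ in $\wt Z$. These lifts of $z$ form one $H$-orbit under path lifting, so $C$ is a left coset of $KH$.

Let $e$ be a basis edge outside $Z$. It is not essential, so $C$ contains an element $g_e$ which does not involve $e$. Let $r_e$ be the endomorphism which kills $e$ and fixes the rest of the basis. It fixes $g_e$ and $H$ and maps $K$ into $K$. Hence it maps $C=g_eKH$ into itself. The composite of all the $r_e$ therefore maps $C$ into $C\cap H$. It follows that $C=KH$ contains the identity, which is (i).

For (ii), join the end of $\beta$ to the end of the lift of $\alpha$ inside $\wt Z$, and apply \eqref{star}.
\end{proof}

We can already strengthen the general theorem on covers in \cite{Kh2}. No connectivity or symmetry beyond connectedness is required of the graphs.

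\begin{Thm}\label{graphs}
Let $X_n$ be finite connected graphs with $\girth(X_n)\to\infty$, and let $\wt X_n$ be any verbal cover of $X_n$. Then $\sqcup_n\wt X_n$ is embeddable.
\end{Thm}

\begin{proof}
Given $\eps$, choose $\ell$ with $(1-\eps)^\ell\leq\eps$, and let $n$ be such that $\girth(X_n)\geq\ell$. Delete the edges of $X_n$ independently with probability $\eps$. Let $x\sim y$ if $x$ and $y$ are joined in $\wt X_n$ by a path using no lift of a deleted edge. Then (P1) holds.

Take $\wt Z=\{y\}$. If $x\sim y$, then all the essential edges survive. So $\Pr(x\sim y)>\eps$ implies that there are fewer than $\ell$ of them, and Proposition \ref{ess} gives $d(x,y)<\ell$. Now apply Lemma \ref{crit}.
\end{proof}

\section*{Graph products}

Let $B$ be a finite group with a generating set, let $\Omega$ be a finite non-empty set, and let $\Pi=\ast_{\omega\in\Omega}B_\omega$ be a free product of copies of $B$. The kernel $\Pi_1$ of $\Pi\to B^\Omega$ is free of finite rank. Define $\Pi_{k+1}$ to be the intersection of the kernels of all homomorphisms from $\Pi_k$ to groups of order at most $k+1$. It is fully invariant and of finite index in $\Pi_k$, and it is proper unless $\Pi_k$ is trivial. Each $\Pi_k$ is normal in $\Pi$ and is preserved by permutations of $\Omega$.

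Put $M=M(B,\Omega,n)=\Pi/\Pi_n$, generated by the generators of all the $B_\omega$. For $\Sigma\subseteq\Omega$, let $M_\Sigma$ be the subgroup generated by the $B_\omega$ with $\omega\in\Sigma$. It is important that the constants below do not depend on $\Omega$.

\begin{Prop}\label{free}
Suppose that $B$ has an $(\eps,R)$-partition, that $(1-\eps)^\ell\leq\eps$, and that $2^{n-2}\geq\ell$. Then $M$ has a random equivalence relation which separates any two adjacent elements with probability at most $3\eps$, and which has the following property. If $C$ is a left coset of some $M_\Sigma$ and $\Pr([x]\cap C\neq\emptyset)>\eps$, then $C$ contains an element $xb_1\cdots b_k$, with $0\leq k<\ell$ and $b_i\in B_{\omega_i}$, such that
\begin{enumerate}
\item[(i)] each $b_i$ has length at most $R$ in $B$;
\item[(ii)] every $\Theta\subseteq\Omega$ with $xM_\Theta\cap C\neq\emptyset$ contains $\omega_1,\dots,\omega_k$.
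\end{enumerate}
\end{Prop}

\begin{proof}
Let $Y_j$ be the following bipartite graph. Its \emph{points} are the elements of $\Pi/\Pi_j$. For each $\omega$ it has one \emph{centre of type $\omega$} for each left coset of $B_\omega$, joined to the points of that coset. This graph is the quotient of the Bass--Serre tree of $\Pi$ by the free action of $\Pi_j$. Thus $Y_{j+1}\to Y_j$ is a verbal cover. We put $\wt Y=Y_n$ and $Y=Y_{n-1}$. We write $\theta_\omega$ for the projection from $\Pi/\Pi_j$ onto the factor $B$ of $B^\Omega$ indexed by $\omega$.

Delete the edges of $Y$ independently with probability $\eps$, and sample the given partition $\approx$ of $B$. Consider a passage $u\to c\to u'$ in $\wt Y$ through a centre $c$ of type $\omega$. Call it \emph{allowed} if neither of its edges lies over a deleted edge and $\theta_\omega(u)\approx\theta_\omega(u')$. Let $\sim$ be the equivalence relation on $M$ generated by allowed passages. Adjacent elements of $M$ are separated with probability at most $3\eps$.

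Now let $C$ and $x$ be as in the statement. For $j\leq n$, let $Z_j\subseteq Y_j$ consist of the points in the image of $C$, the adjacent centres with type in $\Sigma$, and all edges at these centres. Then $Z_j$ is connected, and $Z_{j+1}$ is a component of its preimage. By Lemma \ref{double} and induction, $Y_j$ and $Y_j/Z_j$ have girth at least $2^{j-1}$. Put $Z=Z_{n-1}$ and $\wt Z=Z_n$, so that $\girth(Y/Z)\geq\ell$.

If $[x]$ meets $C$, all the essential edges survive. There are therefore fewer than $\ell$ of them, and Proposition \ref{ess} supplies a path $\alpha$. It ends at a point, since every edge at a centre of $Z$ belongs to $Z$. So its lift consists of $k<\ell$ passages and leads from $x$ to an element $xb_1\cdots b_k$ of $C$, where $\omega_i$ is the type of the $i$th centre.

If $xM_\Theta$ meets $C$, then some path from $x$ to $C$ visits only centres with type in $\Theta$. As the edges of $\alpha$ are essential, (ii) follows.

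For (i), let $u\to c\to ub_i$ be the $i$th passage of $\alpha$, and write $\theta=\theta_{\omega_i}$. No edge at $c$ lies in $Z$. Suppose that $\beta$ is a path of allowed passages from $x$ to $C$. Consider the net flow of $\pi(\beta)$ into $c$ from those neighbours $w$ which satisfy $\theta(w)\approx\theta(u)$. Each allowed passage contributes zero. By Proposition \ref{ess}(ii), the corresponding net flow of $\alpha$ vanishes modulo $p$. But that flow equals $1$ unless $\theta(u)\approx\theta(u)b_i$. Hence
$$\Pr\big(\theta(u)\approx\theta(u)b_i\big)\geq\Pr([x]\cap C\neq\emptyset)>\eps,$$
and (P2) for $B$ gives (i).
\end{proof}

Let $\Gamma$ be a finite simplicial graph with a finitely generated group $G_v$ at each vertex. The \emph{graph product} $G$ is the quotient of $\ast_vG_v$ in which $G_v$ and $G_w$ commute whenever $v$ and $w$ are adjacent. We generate $G$ by the union of finite generating sets of the $G_v$. A \emph{standard subgroup} is one generated by a possibly empty collection of the $G_v$.

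Fix an embeddable filtration $\{N_{v,n}\}_n$ of each $G_v$. Call a homomorphism from $G$ to a finite group \emph{admissible} if, for some $n$, it kills all the $N_{v,n}$.

\begin{Prop}\label{gp}
There is a sequence of admissible surjections $G\to Q_n$ such that
\begin{enumerate}
\item[(i)] each admissible homomorphism factors through $Q_n$ for all large $n$;
\item[(ii)] for every $\eps$ there is an $R$ such that, for all large $n$, the group $Q_n$ has an $(\eps,R)$-partition relative to the left cosets of the images of the standard subgroups.
\end{enumerate}
\end{Prop}

\begin{proof}
We use induction on the number of vertices, starting from the trivial group. Choose a vertex $v$. Let $G'$ be the graph product on the remaining vertices, and let $Q'_n$ be its quotients given by induction. Let $L\leq G'$ be the standard subgroup on the neighbours of $v$, with image $\bar L$ in $Q'_n$. Put
$$B=G_v/N_{v,n},\qquad \Omega=Q'_n/\bar L,\qquad M=M(B,\Omega,n),\qquad Q_n=M\rtimes Q'_n,$$
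where $Q'_n$ acts by permuting the factors $B_\omega$. Map $G'$ onto $Q'_n$, and map $G_v$ onto the factor indexed by the coset $\bar L$. This factor is centralized by $\bar L$, so we obtain an admissible surjection $G\to Q_n$.

Let $\theta:G\to K$ be admissible. For large $n$, its restrictions to $G'$ and $G_v$ factor through $Q'_n$ and $B$. Sending $b\in B_{q\bar L}$ to $\theta(q)\theta(b)\theta(q)^{-1}$ then gives a well-defined homomorphism $\Pi\rtimes Q'_n\to K$ which induces $\theta$. It kills $\Pi_n$ once $n\geq\max\{2,|K|\}$. This proves (i).

For (ii), we first describe the geometry of $Q_n$. A generator $s$ of $G'$ moves $(\mu,q)$ to $(\mu,qs)$. A generator $s$ of $G_v$ moves it to $(\mu s_{q\bar L},q)$, where $s_\omega$ is the copy of $s$ in $B_\omega$.

Let $\bar H$ be the image in $Q'_n$ of a standard subgroup of $G'$. The left coset of $\bar H$ through $(\mu,q)$ is $\{\mu\}\times q\bar H$. If we adjoin $G_v$ to the subgroup, the coset becomes $\mu M_\Sigma\times q\bar H$, where $\Sigma=\{qh\bar L:h\in\bar H\}$. Thus every coset to be considered has the form $C\times C'$, where $C$ is a left coset of some $M_\Sigma$ and $C'$ is a left coset of some $\bar H$.

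Given $\eps$, choose $\ell$ with $(1-\eps)^\ell\leq\eps$. By Lemma \ref{crit} and induction, there is an $R$ such that for all large $n$ the group $B$ has an $(\eps,R)$-partition, and $Q'_n$ has an $(\eps,R)$-partition $\sim'$ as in (ii). Let $\sim''$ be the relation on $M$ from Proposition \ref{free}. For $q\in Q'_n$, let $\Theta(q)$ be the random set of cosets $\omega\in\Omega$ which meet the $\sim'$-class of $q$. Define
$$(\mu,q)\sim(\nu,h)\iff q\sim'h,\quad \mu\sim''\nu\quad\text{and}\quad\mu^{-1}\nu\in M_{\Theta(q)}.$$
This is an equivalence relation, because $\Theta(q)$ depends only on the class of $q$. An edge labelled by a generator of $G'$ is cut with probability at most $\eps$. Since $q\bar L$ always belongs to $\Theta(q)$, an edge labelled by a generator of $G_v$ is cut with probability at most $3\eps$.

Suppose that the class of $(\mu,q)$ meets $C\times C'$ with probability greater than $\eps$. Then $d(q,C')\leq R$ by (P2) for $Q'_n$. Also, Proposition \ref{free} applies to $\mu$ and $C$, and gives $\mu b_1\cdots b_k\in C$ with $k<\ell$.

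Whenever the class of $(\mu,q)$ meets $C\times C'$, the set $\mu M_{\Theta(q)}$ meets $C$. By Proposition \ref{free}(ii), every $\omega_i$ then lies in $\Theta(q)$. So the class of $q$ meets $\omega_i$ with probability greater than $\eps$. Since $\omega_i$ is a coset of the image of the standard subgroup $L$, we conclude that $d(q,\omega_i)\leq R$.

We can now walk from $(\mu,q)$ to $C\times C'$. For each $i$ in turn, move the second coordinate into $\omega_i$, spell $b_i$ in the generators of $G_v$, and move the second coordinate back to $q$. This takes at most $3R$ steps for each $i$. Finally, move the second coordinate into $C'$. Hence $\sim$ is a $(3\eps,3\ell R+R)$-partition of the required kind. As $\eps$ was arbitrary, (ii) follows.
\end{proof}

\section*{Covers of surfaces}

Let $S$ be a closed orientable surface of genus $g\geq2$, with its usual cell structure having one vertex and one face. Let $\{G_k\}$ be the derived $m$-series of $G=\pi_1(S)$, and let $S_k$ be the corresponding covers. The $1$-skeleton $X_k$ of $S_k$ is the Cayley graph of $G/G_k$. Write $s_k$ for the least word length of a non-trivial element of $G_k$. The argument for the next lemma is modelled on \cite{MP}.

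\begin{Lemma}\label{sys}
There is a $c>0$ such that $s_k\geq c\,2^{k/2}$ for all $k$.
\end{Lemma}

\begin{proof}
Fix a hyperbolic metric on $S$, and let $\sigma_k$ be the systole of $S_k$. A closed geodesic in $S_k$ of length less than $2\sigma_k$ is simple and traversed once, since otherwise it would split into two geodesic loops.

Such a curve does not represent an element of $G_{k+2}$. If it is non-separating, it is non-zero in $H_1(S_k;\Z_m)$. If it is separating, it is conjugate to $[a_1,b_1]\cdots[a_h,b_h]$ for some standard generators of $G_k$, where $1\leq h<g'$ and $g'$ is the genus of $S_k$. Let $x,y$ be the standard generators of the Heisenberg group over $\Z_m$. Send $(a_1,b_1)$ to $(x,y)$, send $(a_{g'},b_{g'})$ to $(y,x)$, and send the other generators to $1$. This homomorphism kills $G_{k+2}$, but it maps the curve to a conjugate of $[x,y]\neq1$.

Thus $\sigma_{k+2}\geq2\sigma_k$. The lemma follows, since the length of a closed geodesic is at most a constant times the word length of any element representing it.
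\end{proof}

\begin{Prop}\label{cuts}
For all large $k$ there are numbers $\eps_k$, with $\sum\eps_k<\infty$, and random sets $D_k$ of edges of $X_k$ such that
\begin{enumerate}
\item[(i)] each edge lies in $D_k$ with probability at most $\eps_k$;
\item[(ii)] if $x,y\in X_{k+1}$ and $d(x,y)\geq s_k/2$, then the probability that $x$ and $y$ are joined by a path avoiding the lifts of $D_k$ is at most $\eps_k$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $X_k^*$ be the dual graph of $X_k$ in $S_k$, and identify each edge with its dual. This graph is $4g$-regular. It is the quotient by $G_k$ of the dual graph in the universal cover, which is a Cayley graph of $G$ and so has exponential growth. Put $r=\lceil\eta k\rceil$, with $\eta>0$ to be chosen. By Lemma \ref{sys}, there is an $a>1$, depending only on $g$, such that for large $k$ every ball of radius $r$ in $X_k^*$ has at least $a^r$ vertices.

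Choose a maximal set of vertices of $X_k^*$ at mutual distances greater than $2r$. It has at most $a^{-r}|G/G_k|$ elements, and every vertex lies within distance $2r$ of it. Its elements can therefore be connected using steps of length at most $4r+1$. So it lies in a subtree $T_0$ with at most $(4r+1)a^{-r}|G/G_k|$ edges. Extend $T_0$ to a spanning tree $T$ by joining each remaining vertex to a neighbour which is closer to $T_0$.

Let $Y\subseteq X_k$ consist of all the vertices and the edges not in $T$. Its complement in $S_k$ is an open disc. For an edge $e$ of $Y$, let $\gamma_e$ be the cycle in the dual graph formed by $e$ and a path in $T$. Its intersection number is $\pm1$ with $e$, and $0$ with all other edges of $Y$.

Mark the edges of $Y$ independently with probability $s_k^{-1/2}$. Let $D$ be the union of $T_0$ and the cycles $\gamma_e$ for marked $e$. Let $D_k$ be the translate of $D$ by an independent uniformly random element of $G/G_k$.

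The branches of $T$ hanging from $T_0$ have depth at most $2r$. So an edge outside $T_0$ lies on at most $(4g)^{2r+1}$ of the $\gamma_e$. Since $G/G_k$ acts freely on edges, a given edge lies in $D_k$ with probability at most
$$(4r+1)a^{-r}+(4g)^{2r+1}s_k^{-1/2}.$$
By Lemma \ref{sys}, this decays exponentially in $k$ if $\eta$ is small enough.

Translations lift to isometries of $X_{k+1}$, so it suffices to prove (ii) for $D$. Project a path from $x$ to $y$ into $X_k$, and homotope it in $S_k$, fixing its endpoints, to a path $\beta$ in $Y$. Let $E$ be the set of edges whose coefficient in $\beta$ is non-zero modulo $m$. Every path from $x$ to $y$ projects to a path homologous to $\beta$ modulo $m$. This projection must cross $\gamma_e$ for every $e\in E$.

We claim that $|E|\geq s_k/2$. Each cycle of $Y$ has non-zero intersection number with some $\gamma_e$, so it is non-contractible and has length at least $s_k$. If $|E|<s_k/2$, then $E$ is therefore a forest. Modulo $m$, the chain $\beta$ is supported on this forest and has boundary $\pi(y)-\pi(x)$. So it equals the chain of a simple, possibly constant, path in $E$ from $\pi(x)$ to $\pi(y)$. This path lifts to a path from $x$ to $y$ of length less than $s_k/2$, a contradiction.

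A path as in (ii) can exist only if no edge of $E$ is marked. This has probability at most $\exp(-\sqrt{s_k}/2)$, which is also summable in $k$.
\end{proof}

\section*{Box spaces}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Each $N_n$ is fully invariant in $F$, and hence normal. With respect to a free basis of $F$, the Cayley graph of $F/N_{n+1}$ is a verbal cover of that of $F/N_n$. The girths tend to infinity by Lemma \ref{double}. So $\bigcap N_n$ is trivial, and Theorem \ref{graphs} applies.

(2) The series is a filtration by Lemma \ref{sys}. Given $\eps$, choose a large $j$ with $\sum_{k\geq j}\eps_k\leq\eps$. For $n>j$, partition $X_n$ into the components left after deleting the lifts of $D_j,\dots,D_{n-1}$. Then (P1) holds.

Suppose that $\Pr(x\sim y)>\eps$. By Proposition \ref{cuts}(ii), for each $k$ with $j\leq k<n$ there is a $b_k\in G$ of length less than $s_k/2$ which represents $x^{-1}y$ modulo $G_{k+1}$. For $j\leq k<n-1$, the element $b_k^{-1}b_{k+1}$ lies in $G_{k+1}$ and has length less than $s_{k+1}$, so it is trivial. Thus $b_{n-1}=b_j$, and $d(x,y)<s_j/2$. This bound does not depend on $n$, so Lemma \ref{crit} applies.
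\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take the quotients $Q_n$ of Proposition \ref{gp}. They are admissible, so by part (i) we may pass to a subsequence along which their kernels are nested.

By Green's normal form theorem, a non-trivial element of $G$ survives in the graph product of the finite groups $G_v/N_{v,n}$ for some $n$. That graph product is residually finite \cite{Gre}. So the element survives under an admissible homomorphism, and the kernels form a filtration. It is embeddable by part (ii) and Lemma \ref{crit}.

If the filtrations of the $G_v$ are cofinal, then every homomorphism to a finite group is admissible. Part (i) then gives cofinality.
\end{proof}

A \emph{virtual retract} is a retract of a finite index subgroup. Virtual retracts of residually finite groups are separable.

\begin{Lemma}\label{perm}
Let $\{N_n\}$ be an embeddable cofinal filtration of $G$.
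\begin{enumerate}
\item[(i)] If $H\leq G$ is finitely generated and separable, then $\{H\cap N_n\}$ is an embeddable filtration of $H$. It is cofinal if $H$ is a virtual retract.
\item[(ii)] If $G$ has finite index in $E$, then $E$ has an embeddable cofinal filtration.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The maps $H/(H\cap N_n)\to G/N_n$ are uniformly Lipschitz. Let $A$ be the ball of radius $R$ about $1$ in $G$. Separability and cofinality give $A\cap HN_n=A\cap H$ for all large $n$. For such $n$, an element of $H/(H\cap N_n)$ of length at most $R$ in $G/N_n$ is represented in the finite set $A\cap H$. Its own length is therefore bounded in terms of $R$. Hence the maps are coarse embeddings with common control functions.

If $\rho$ retracts a finite index subgroup onto $H$, and $H_0$ has finite index in $H$, then $\rho^{-1}(H_0)$ contains some $N_n$. Thus $H\cap N_n\leq H_0$.

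(ii) By (i), we may assume that $G$ is normal in $E$. Let $t$ range over a transversal, and put $N'_n=\bigcap_t tN_nt^{-1}$. This is a cofinal filtration of $E$. Each $\{tN_nt^{-1}\}_n$ is an embeddable filtration of $G$, and the diagonal maps
$$G/N'_n\longrightarrow\prod_tG/tN_nt^{-1}$$
are uniformly Lipschitz.

Given $R$, choose a finite index subgroup $K\leq G$, normal in $E$, with no non-trivial element of length at most $2R$ in $G$. For large $n$, it contains every $tN_nt^{-1}$. Suppose that $g\in G$ is congruent, modulo each $tN_nt^{-1}$, to an element $b_t$ of length at most $R$. The $b_t$ are congruent modulo $K$, so they are equal, and $g$ has length at most $R$ in $G/N'_n$.

The diagonal maps are thus coarse embeddings with common control functions, and $\sqcup_nG/N'_n$ is embeddable. Finally, the quasi-isometry $G\to E$ is equivariant, so it descends to quasi-isometries $G/N'_n\to E/N'_n$ with uniform constants.
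\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The filtration $\{n!\,\Z\}$ of $\Z$ is cofinal, and it is embeddable because $\Z$ is amenable. By Theorem \ref{B}, every finitely generated right-angled Artin group has an embeddable cofinal filtration. Haglund and Wise proved that a virtually special group has a finite index subgroup which is a virtual retract of a finitely generated right-angled Artin group \cite{HW}. Both assertions now follow from Lemma \ref{perm}.
\end{proof}

\section*{Non-separable subgroups}

A countable group is \emph{hyperlinear} if it embeds in the unitary group of a tracial ultraproduct of matrix algebras. We shall use three known results.
\begin{enumerate}
\item[(a)] There is a finitely presented acyclic group $U$ which has no proper finite index subgroups and contains every finitely presented group (Bridson, \cite[Theorem A]{Bri}).
\item[(b)] Let $F$ be a finitely generated free group. Suppose that $F/K$ is finitely presented, has no non-trivial finite quotients, and has $H_2(F/K;\Z)=0$. Then the inclusion of
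$$P=\{(x,y)\in F\times F:xK=yK\}$$
in $F\times F$ induces an isomorphism of profinite completions (Platonov and Tavgen \cite{PT}; see also \cite{BG}).
\item[(c)] Let $\tau$ be a tracial state on a unital $C^*$-algebra $A$, and suppose that $a\otimes b\mapsto\tau(ab)$ is continuous on $A\otimes_{\min}A^{\mathrm{op}}$. Then there are unital completely positive maps from $A$ to matrix algebras which are asymptotically multiplicative in the normalized $2$-norm, and whose normalized traces converge to $\tau$ (Kirchberg; see \cite[Theorem 6.2.7]{BO}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{D}]
Write $U=F/K$, with $F$ a non-abelian free group of finite rank, and define $P$ as in (b). It is generated by the pairs $(a,a)$, for $a$ in a basis of $F$, and the pairs $(r,1)$, for $r$ in a finite set of relators. It embeds in $\mathbb{F}_2\times\mathbb{F}_2$ because $F$ embeds in $\mathbb{F}_2$.

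Suppose that $\{N_n\}$ is an embeddable filtration of $P$, and put $Q_n=P/N_n$. By (b), the quotient maps extend uniquely to homomorphisms $\theta_n:F\times F\to Q_n$. By uniqueness, their kernels are nested. The intersection of these kernels meets $P$ trivially, so it centralizes the normal subgroup $K\times K\leq P$. A non-trivial normal subgroup of $F$ has trivial centralizer, so this intersection is trivial.

It follows that, for $w\in F\setminus K$, the length of $\theta_n(w,1)$ with respect to the generators of $P$ tends to infinity. Otherwise some fixed $u\in P$ would satisfy $\theta_n(u)=\theta_n(w,1)$ for infinitely many $n$, and this would force $(w,1)=u\in P$.

Given $\eps$ and a finite set $W\subseteq F\setminus K$, take an $(\eps,R)$-partition of $Q_n$ from Lemma \ref{crit}, and set
$$\varphi(g)=\frac1{|Q_n|}\sum_{x\in Q_n}\Pr\big(x\sim x\,\theta_n(g)\big)\qquad(g\in F\times F).$$
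This is a normalized positive definite function, and it is at least $1-\eps$ on the generators of $P$. If $n$ is large enough, then $0\leq\varphi(w,1)\leq\eps$ for all $w\in W$. It is a coefficient of a finite-dimensional unitary representation of $F\times F$, so it defines a state on $C^*(F)\otimes_{\min}C^*(F)$.

Let $\eps\to0$, let $W$ exhaust $F\setminus K$, and take a weak$^*$ limit point $\Phi$ of these states. It equals $1$ on the generators of $P$, so it is invariant under left and right multiplication by $P$. It vanishes at $(w,1)$ for $w\notin K$. Since $(x,y)=(xy^{-1},1)(y,y)$, we obtain
$$\Phi(x,y)=\tau(xy^{-1}),$$
where $\tau$ is the trace on $C^*(F)$ given by the characteristic function of $K$.

Inversion identifies $C^*(F)$ with its opposite algebra, so (c) applies to $\tau$. It yields a homomorphism from $F$ to the unitary group of a tracial matrix ultraproduct, with trace $\tau$. The kernel is $K$, so $U$ is hyperlinear.

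By (a), all finitely presented groups are then hyperlinear. Hyperlinearity is preserved by limits of marked groups and by increasing unions, and every finitely generated group is a limit of finitely presented ones. Hence every countable group is hyperlinear.
\end{proof}

\end{document}
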